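\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Msun}{{\rm M}_{\odot}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{The Poynting Flux of Black-Hole Binary Jets through Merger}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A black-hole binary immersed in a magnetized, force-free plasma launches jets along the field.
Existing analytical light curves for these jets assume slow motion and stop before the merger.
We show that each jet is surrounded by a halo of Alfv\'en waves that is fixed by the gravitational waveform emitted along the field.
For a field $B$ and a strain $h$ at distance $r$, the halo carries a luminosity $B^2|rh|^2/4$ per $e$-fold of cylindrical radius.
This holds for any masses, spins and velocities, through inspiral, merger and ringdown, and it implies that the Alfv\'en luminosity grows logarithmically with the aperture.
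For weak sources we derive the law from a closed-form solution of the linearized force-free equations, and for strong sources from a matched asymptotic expansion.
We also find the transition from the halo to the uncollimated emission, the halo of a black hole with an arbitrary boost, and the radius at which plasma inertia cuts off the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Numerical relativity has shown that a black-hole binary (BHB) in a magnetized, tenuous plasma emits a Poynting flux along with its gravitational waves (GWs).
The holes launch jets even when they do not spin \cite{PLL,Neilsen}, and the collimated flux roughly doubles at merger \cite{PLL}.
There is also an uncollimated component, which is difficult to separate from the jets \cite{Moesta,Alic}.

Analytical work has not kept pace.
McWilliams \cite{McW} treated each horizon as a resistor in a circuit, and obtained the light curve
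\begin{equation}
L=\frac{4}{\pi}B^2M^2\,\frac{M}{d}\left(1-\frac{2M}{d}\right)
\label{eq:circuit}
\end{equation}
for equal nonspinning holes of total mass $M$ at separation $d$.
This vanishes at $d=2M$, and was not intended to describe the merger.
Other estimates for a moving horizon \cite{Lyutikov,Morozova,Penna} share its scaling with the square of the speed $v$, and for relativistic speeds there is a numerical fit, $L\propto\gamma v^2$ \cite{Cayuso}.
The work closest to ours is that of Yang and Zhang \cite{YZ}, who pointed out that a time-dependent metric also drives waves on field lines that miss the horizons.
They derived the linearized equations, integrated them numerically for a Newtonian binary, and found a finite Alfv\'en luminosity proportional to $v^4$.
They estimated the scaling during ringdown, and left the merger to simulations.

In this article, we calculate the flux around the jet without assuming slow motion or weak gravity at the source.
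Let $C(u)=r(h_+-ih_\times)$ be the waveform emitted along the field at retarded time $u$.
We find that the luminosity of one jet, measured at a large distance $r$ within a cylindrical radius $\rho$, obeys
\begin{equation}
\frac{dL}{d\ln\rho}=\frac{B^2}{4}\left|C(u)+\frac{\rho^2}{2r}\,\dot C(u)\right|^2
\label{eq:main}
\end{equation}
as $r\to\infty$ at fixed $u$ and $\rho^2/r$.
The second term is the conversion of GWs into fast waves, which is known from plane-wave studies \cite{Gert,MK}.
The first term is, to our knowledge, new.
It dominates near the axis, and we call it the \emph{halo}.
It surrounds the \emph{core} of the jet, by which we mean the field lines that pass through the strong-field region.
Models such as Eq.~\ref{eq:circuit} estimate the luminosity of the core, which is the integration constant in Eq.~\ref{eq:main}.
We do not calculate that constant.

In Sec.~\ref{sec:method}, we collect the force-free equations.
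In Sec.~\ref{sec:res}, we solve them for weak and then strong sources, include plasma inertia, and compare with earlier results.
We explain the origin of the halo in Sec.~\ref{sec:theory}, and conclude in Sec.~\ref{sec:conc}.

\section{Standard Methodology}
\label{sec:method}

We use Gaussian units with $G=c=1$, and treat the electromagnetic field as a test field.
The undisturbed field is $B\hat z$ in the rest frame of the plasma.
Indices $a,b,c$ run over $x,y$, and $i$ runs over $t,z$.
The symbol $\nabla$ is the gradient in the $xy$ plane, and $\curl(X_a)=\partial_xX_y-\partial_yX_x$.
A hat on a tensor denotes its trace-free part in that plane.

A force-free field can be written in terms of Euler potentials \cite{Uchida,GJ14},
\begin{equation}
F=B\,d\chi^1\wedge d\chi^2\,,\qquad \chi^a=x^a-\xi^a\,.
\end{equation}
For small disturbances, $\xi^a$ is the displacement of the field lines and $V^a=\partial_t\xi^a$ is their velocity.
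With $Q^{ab}=g^{\mu\nu}\partial_\mu\chi^a\partial_\nu\chi^b$, the Maxwell action is proportional to $\int\sqrt{-g}\,\det Q$, and the force-free equations are
\begin{equation}
\partial_\mu\left[\sqrt{-g}\,\det Q\,(Q^{-1})_{ab}\,\partial^\mu\chi^b\right]=0\,.
\label{eq:ffe}
\end{equation}
Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$.
To first order, the bracket equals $-(\partial^i\xi_a+h^i{}_a)$ for $\mu=i$, and
\[
\delta_{ac}\left(1+\tfrac12h^i{}_i-\tfrac12h_{bb}-2\nabla\cdot\xi\right)+\partial_a\xi_c
\]
for $\mu=c$. Therefore
\begin{align}
\mathcal{D}\xi_a&\equiv\partial^i\partial_i\xi_a+\partial_a\nabla\cdot\xi\nonumber\\
&=-\partial^ih_{ia}+\tfrac12\partial_a\left(h^i{}_i-h_{bb}\right).
\label{eq:lin}
\end{align}
The curl and the divergence of Eq.~\ref{eq:lin} are the Alfv\'en and fast wave equations of \cite{YZ}.

The electromagnetic stress-energy tensor is
\[
\mathcal{T}^\mu{}_\nu=\frac{B^2}{4\pi}\det Q\left[(Q^{-1})_{ab}\,\partial^\mu\chi^a\partial_\nu\chi^b-\tfrac12\delta^\mu_\nu\right],
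\]
so the leading terms of the energy flux $S^\mu=-\mathcal{T}^\mu{}_t$ are
\begin{equation}
S^z=-\frac{B^2}{4\pi}\left(\partial_z\xi_a+h_{za}\right)V_a\,,\qquad S^a=\frac{B^2}{4\pi}V^a\,.
\label{eq:flux}
\end{equation}
For a wave moving toward $+z$, far from the source, $S^z=B^2|V|^2/4\pi$.

An outgoing Alfv\'en wave of any amplitude is an exact solution in flat space-time \cite{GJ15}:
\begin{equation}
F=B\left[dx\wedge dy+d(t-z)\wedge d\psi\right]
\label{eq:dart}
\end{equation}
is force-free for every $\psi(t-z,x,y)$.
Its field lines move with the divergence-free velocity $\hat z\times\nabla\psi$.
Simulated jets from a spinning hole in a uniform field are well described by this form \cite{GJ15}.

We represent the waveform on the $+z$ axis by the trace-free tensor $C_{ab}(u)=\lim r\,h^{\rm TT}_{ab}$, so that $|C|^2=\frac12C_{ab}C_{ab}$.
Its components along the unit vectors $\hat\rho$ and $\hat\phi$ satisfy
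\begin{gather}
\partial_\phi C_{\rho\rho}=2C_{\rho\phi}\,,\qquad \partial_\phi C_{\rho\phi}=-2C_{\rho\rho}\,,\nonumber\\
\oint C_{\rho\rho}^2\,d\phi=\oint C_{\rho\phi}^2\,d\phi=\pi|C|^2\,.
\label{eq:ang}
\end{gather}
The second jet is treated in the same way, with the waveform on the $-z$ axis.

\section{Novel Solutions and Astrophysics}
\label{sec:res}

\subsection{Weak-field sources}
\label{sec:weak}

We first solve Eq.~\ref{eq:lin} exactly for any conserved source $T_{\mu\nu}$ of bounded spatial extent.
In the Lorenz gauge, the right-hand side reduces to $\partial_b\hat h_{ab}-\frac12\partial_ah_{bb}$.
Define
\[
R^a=x^a-x'^a\,,\qquad s=(t-t')^2-(z-z')^2-R^2\,.
\]
With all integrals restricted to $t'<t$, the retarded metric has
\begin{align}
\hat h_{ab}&=8\int d^4x'\,\hat T_{ab}\,\delta(s)\,,\nonumber\\
h_{bb}&=8\int d^4x'\,(T_{tt}-T_{zz})\,\delta(s)\,.
\end{align}
It is therefore enough to invert $\mathcal{D}$ on $-16K_{ab}R^b\delta'(s)$, where $K_{ab}$ is constant, symmetric and trace-free, and on $-4\partial_a\delta(s)$.

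For the first of these, introduce
\[
N_a=\frac{R_a\,K_{bc}R^bR^c}{R^4}\,.
\]
By Eq.~\ref{eq:ang}, this is $\hat z\times\nabla$ of a bounded function of the azimuth, so it is divergence-free even at $R=0$.
For any $f(s)$, set $Y_a=N_a(f+R^2f')$. Then
\begin{align*}
\nabla\cdot Y&=-2K_{bc}R^bR^cf''\,,\\
\partial_a\nabla\cdot Y&=-4K_{ab}R^bf''+4R^4N_af'''\,.
\end{align*}
On functions of $s$ at fixed $R^a$, we have $\partial^i\partial_i=-4[\partial_s+(s+R^2)\partial_s^2]$, which gives
\[
\partial^i\partial_iY_a=-4N_a\left[(sf')'+R^2(sf')''+R^4f'''\right].
\]
The terms $R^4N_af'''$ cancel in $\mathcal{D}Y_a$.
If $f$ is the step function $H$, then $sf'=0$, and we are left with
\begin{equation}
\mathcal{D}Y_a=-4K_{ab}R^b\delta'(s)\,.
\end{equation}
For the second, $\partial^\mu\partial_\mu H(s)=-4\delta(s)$ implies
\begin{equation}
\mathcal{D}\,\partial_aH(s)=-4\partial_a\delta(s)\,.
\end{equation}
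Neither identity acquires a term at the vertex of the light cone.
Both are homogeneous of degree $-3$, whereas a homogeneous distribution supported at a point in four dimensions has degree at most $-4$.

The retarded solution is thus
\begin{align}
\xi_a=\int d^4x'\Big\{&\frac{4R_aR^bR^c}{R^4}\,\hat T_{bc}\left[H(s)+R^2\delta(s)\right]\nonumber\\
&-2R_a(T_{tt}-T_{zz})\,\delta(s)\Big\}\,.
\label{eq:xi}
\end{align}
The field $F$ depends only on $\partial_i\xi_a$ and $\nabla\cdot\xi$, whose kernels are supported on the light cone.
It is therefore well defined even for a source that has radiated forever.
In particular, with $D=|\vec x-\vec x\,'|$ and the source evaluated at time $t-D$,
\begin{align}
V_a=\int d^3x'\Big\{&\frac{4R_aR^bR^c}{R^4}\Big(1+\frac{R^2}{2D}\partial_t\Big)\hat T_{bc}\nonumber\\
&-\frac{R_a}{D}\,\partial_t(T_{tt}-T_{zz})\Big\}\,.
\label{eq:exact}
\end{align}
This contains both the Alfv\'en and the fast waves, at all distances and angles.
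As a check, a static mass gives $\chi^a=(1+M/r)x^a$, which is the uniform field of Wald \cite{Wald} in isotropic coordinates.

The jet is the limit $z\to\infty$ at fixed $x^a$ and $u=t-z$.
The terms containing $1/D$ drop out, and
\begin{align}
V_a&=\int d^2x'\,\frac{R_aR^bR^c}{R^4}\,c_{bc}(u,x',y')\,,\label{eq:jet}\\
c_{ab}&=4\int dz'\,\hat T_{ab}(u+z',\vec x\,')\,.\nonumber
\end{align}
This flow is divergence-free, so the jet has the form of Eq.~\ref{eq:dart}.
Moreover, $\int c_{ab}\,d^2x'$ is exactly the linearized waveform $C_{ab}(u)$, with all multipoles included.
At radii large compared with the source, Eq.~\ref{eq:jet} therefore becomes $V=C_{\rho\rho}\,\hat\rho/\rho$.
This is the halo.

We can also let $r\to\infty$ at fixed $u=t-r$ and $w=\rho^2/2r$.
The last term of Eq.~\ref{eq:exact} again drops out, because the integral of $T_{tt}-T_{zz}$ over the null plane $t'-z'=u$ is the conserved sum of the energy and the $z$ momentum.
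Since $R^2/2D\to w$, the remaining terms give
\begin{equation}
V=\frac{\hat\rho}{\rho}\left[C_{\rho\rho}(u)+w\,\dot C_{\rho\rho}(u)\right].
\label{eq:V}
\end{equation}

\subsection{Arbitrary boosts}
\label{sec:boost}

For a hole of mass $M$ in uniform motion, $T_{ab}=\gamma Mv_av_b\,\delta^3(\vec x-\vec vt)$, and Eq.~\ref{eq:xi} gives the magnetosphere to first order in $M$ and to all orders in $v$.
The density $c_{ab}$ is concentrated at one point, and its weight is the static strain familiar from GW memory \cite{BT}.
For the jets along $\pm z$,
\[
|C|=\frac{2\gamma Mv_\perp^2}{1\mp v_z}\,,
\]
where $v_\perp$ is the speed across the field.
At a distance $R$ from the center of each jet, Eqs.~\ref{eq:flux} and \ref{eq:ang} give
\begin{equation}
\frac{dL_\pm}{d\ln R}=\frac{B^2M^2\gamma^2v_\perp^4}{(1\mp v_z)^2}\,,
\label{eq:boost}
\end{equation}
which applies for $R/M\to\infty$ at any fixed $v<1$.
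Energy emitted in a time $dt$ is received in a time $(1\mp v_z)dt$, so the power $P$ lost by the hole obeys
\begin{equation}
\frac{dP}{d\ln R}=\frac{2B^2M^2\gamma^2v_\perp^4}{1-v_z^2}\,.
\end{equation}
This is a dynamical friction, with its own Coulomb logarithm.
The fit $L\propto\gamma v^2$ of \cite{Cayuso} was obtained inside a cylinder of diameter $60M$.
Eq.~\ref{eq:boost} shows that it cannot be independent of that choice: for motion across the field, the leading term at large aperture is proportional to $\gamma^2v^4\ln R$.

\subsection{Through merger}
\label{sec:merger}

Eq.~\ref{eq:V} refers to the source only through its waveform.
We now show that it remains true for a strongly gravitating source, with $C_{ab}$ the waveform of full general relativity.
Far from an isolated source, the metric has the Bondi-Sachs form \cite{Bondi,Sachs}
\begin{align}
ds^2={}&-du^2-2du\,dr+r^2d\Omega^2+r\,C_{AB}\,d\theta^Ad\theta^B\nonumber\\
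&+O(r^{-1})du^2+O(r^{-2})du\,dr\nonumber\\
&+O(1)du\,d\theta^A+O(1)d\theta^Ad\theta^B\,,
\label{eq:bondi}
\end{align}
and we take this expansion to be differentiable, as usual.
Define $t=u+r$, and Cartesian coordinates by the flat-space formulas.
Near the pole we use the angles $\theta^a=x^a/r$, and the null coordinates
\[
U=t-z\,,\qquad Z=\tfrac12(t+z)\,.
\]

We now make the replacement
\begin{equation}
(U,\,x^a,\,Z)\to(U,\,x^a/\epsilon,\,Z/\epsilon^2)
\label{eq:scale}
\end{equation}
and let $\epsilon\to0$.
This combination of a boost and a dilation is similar to the one in Penrose's plane-wave limit \cite{Penrose}.
It is useful here because a boost along $z$ preserves the uniform field, and Eq.~\ref{eq:ffe} is unchanged by constant rescalings of $g_{\mu\nu}$ and $\chi^a$.
In the limit, $w=\rho^2/2Z$ and $u=U-w$.
Since $r=O(\epsilon^{-2})$ and $\theta^a=O(\epsilon)$, the four remainders in Eq.~\ref{eq:bondi} contribute to $\epsilon^2ds^2$ at orders $\epsilon^4$, $\epsilon^4$, $\epsilon^3$ and $\epsilon^4$.
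The variation of $C_{AB}$ away from the pole contributes at order $\epsilon^3$. Hence
\begin{align}
\epsilon^2ds^2={}&-2\,dU\,dZ+dx^adx^a\nonumber\\
&+\epsilon^2Z\,C_{ab}(u)\,d\Big(\frac{x^a}{Z}\Big)d\Big(\frac{x^b}{Z}\Big)+O(\epsilon^3)\,.
\label{eq:limit}
\end{align}
However strong the source is, this region is a small perturbation of flat space-time, and the perturbation depends only on the waveform on the axis.

We solve for the field by matched asymptotic expansion, with three assumptions.
\begin{enumerate}
\item[(i)] Away from the axis, the field responds at the order at which it is driven.
That is, the rescaled potentials are $x^a-\epsilon^2\xi^a+o(\epsilon^2)$, and this expansion can be differentiated.
Equivalently, $\rho\,\xi^a$ tends to a function of $U$, $w$ and $\phi$.
\item[(ii)] Eq.~\ref{eq:V} holds before some retarded time $u_0$.
\item[(iii)] As $w\to0$, the field matches onto some jet of the form of Eq.~\ref{eq:dart}.
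Such a jet is divergence-free and independent of $Z$.
We therefore require that $\rho V$ and its $\phi$ derivative have finite limits, and that $\oint\rho V_\rho\,d\phi\to0$.
\end{enumerate}
Assumption (ii) is the initial condition, and it fixes the additive constant in $C_{ab}$.
It is exact if the far zone is initially undisturbed, since both sides of Eq.~\ref{eq:V} then vanish.
For a binary that is wide before $u_0$, it holds to the accuracy of Sec.~\ref{sec:weak}, with the binding stresses included in $T_{\mu\nu}$.
Assumptions (i) and (iii) allow a fully nonlinear core, with horizons, current sheets and Blandford-Znajek emission \cite{BZ}.
The dipole and higher multipole flows of the core fall off at least as fast as $\rho^{-2}$, and its spherical waves as $1/r$, so neither contributes to $\rho V$ in the limit.

By (i), the terms of order $\epsilon^2$ in Eq.~\ref{eq:ffe} are Eq.~\ref{eq:lin}, with $h_{\mu\nu}$ read off from Eq.~\ref{eq:limit}.
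The components we need are $h_{U\mu}=0$, $h_{bb}=0$ and $h_{Za}=-C_{ab}x^b/Z^2$.
The velocity reduces to $V=\partial_U\xi$, and it obeys
\begin{equation}
-2\partial_U\partial_ZV_a+\partial_a\nabla\cdot V=-\frac{\ddot C_{ab}(u)\,x^b}{Z^2}\,.
\label{eq:parax}
\end{equation}

Eq.~\ref{eq:V} solves this equation.
At fixed $U$ we have $\partial_w(C+w\dot C)=-w\ddot C$, while $\rho\partial_\rho w=2w$ and $Z\partial_Zw=-w$.
It follows that $\nabla\cdot V=-(w/Z)\ddot C_{\rho\rho}$, and
\begin{align*}
-2\partial_U\partial_ZV&=-\frac{2w^2}{\rho Z}\,\dddot C_{\rho\rho}\,\hat\rho\,,\\
\nabla(\nabla\cdot V)&=-\frac{2w}{\rho Z}\left[(\ddot C_{\rho\rho}-w\dddot C_{\rho\rho})\,\hat\rho+\ddot C_{\rho\phi}\,\hat\phi\right].
\end{align*}
Since $2w/\rho Z=\rho/Z^2$, the sum is the right-hand side of Eq.~\ref{eq:parax}.

To show that there is no other solution, let $\delta V$ be the difference between the true velocity and Eq.~\ref{eq:V}.
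It solves the homogeneous equation, and by (ii) it vanishes for $w>U-u_0$.
Let $\Gamma(U,Z)$ be its circulation around any fixed loop in the $xy$ plane that avoids the axis; the loop may enclose the axis.
The gradient term in Eq.~\ref{eq:parax} does not contribute to the circulation, so $\partial_U\partial_Z\Gamma=0$.
But $\Gamma$ vanishes for $U<u_0$, and for small $Z$ at each $U$. Hence
\begin{equation}
\Gamma=0\,.
\label{eq:circ}
\end{equation}
In particular, the core cannot carry a net current that would alter the halo.

Thus $\delta V=\nabla\varphi$, where $\varphi(U,w,\phi)$ is single-valued and vanishes at large $w$.
The combination $-2\partial_U\partial_Z\varphi+\nabla^2\varphi$ has zero gradient and vanishes at large $\rho$, so it is zero.
In terms of $p=\rho\,\delta V_\rho=2w\,\partial_w\varphi$ and $q=\rho\,\delta V_\phi=\partial_\phi\varphi$, we have
\begin{equation}
2w(\partial_U+\partial_w)p=-\partial_\phi q\,,\qquad 2w\,\partial_wq=\partial_\phi p\,.
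\label{eq:pq}
\end{equation}
These imply $\partial_Up^2+\partial_w(p^2-q^2)+\partial_\phi(pq)/w=0$, and so
\begin{equation}
\frac{d}{dU}\int_0^\infty\!dw\oint p^2\,d\phi=\oint\left(p^2-q^2\right)_{w=0}d\phi\,.
\label{eq:energy}
\end{equation}
By (iii), $q$ is finite at $w=0$.
The second of Eqs.~\ref{eq:pq} then requires $\partial_\phi p=0$ there, since otherwise $q$ would diverge as $\ln w$.
The mean of $p$ at $w=0$ also vanishes by (iii), so $p=0$ there.
The integral on the left of Eq.~\ref{eq:energy} therefore cannot increase, and it vanishes at $U=u_0$.
Hence $p=0$ everywhere.
Then $\partial_wq=0$, and $q=0$ as well.
This establishes Eq.~\ref{eq:V} at all retarded times.

It remains to evaluate the flux.
In the original coordinates, $V=O(\epsilon)$, while $h_{za}$ and $\partial_z\xi_a+V_a$ are of higher order, so Eq.~\ref{eq:flux} gives $S^z=B^2|V|^2/4\pi$.
The flux through a sphere also contains $(\rho/r)S^\rho$, but this has zero azimuthal mean by Eq.~\ref{eq:V}.
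Therefore $dL/d\ln\rho=\oint\rho^2S^zd\phi$, and Eq.~\ref{eq:ang} gives Eq.~\ref{eq:main}.
Integrating over a polar cap, outward from a radius $\rho_0$ in the halo at which $w$ is negligible, we find
\begin{align}
L(\rho)=L(\rho_0)+\frac{B^2}{4}\Big[&|C|^2\ln\frac{\rho}{\rho_0}+\frac{\rho^2}{4r}\frac{d|C|^2}{du}\nonumber\\
&+\frac{\rho^4}{16r^2}|\dot C|^2\Big]\,.
\label{eq:cap}
\end{align}
For GWs of frequency $\omega$, the halo extends to the Fresnel radius $\rho_{\rm F}=\sqrt{2r/\omega}$.
Its luminosity therefore grows with distance as $\frac18B^2|C|^2\ln r$.
Beyond $\rho_{\rm F}$, the fast wave dominates.

\subsection{A bound independent of the core}
\label{sec:bound}

The logarithm survives as a lower bound if assumption (iii) is dropped.
Eq.~\ref{eq:circ} used only (i) and (ii), so the curl of the velocity is always that of Eq.~\ref{eq:V}:
\begin{equation}
\curl V=-\frac{2}{\rho^2}\left(C_{\rho\phi}+w\dot C_{\rho\phi}\right).
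\label{eq:curl}
\end{equation}
Consider an annulus at fixed $t$ and $z$ on which $w$ is negligible.
Let $\Lambda$ be its width in $\ln\rho$, and let $l$ be $\ln\rho$ measured from its middle.
Define
\[
\Psi=f(l)\,C_{\rho\phi}\,,\qquad f=1-\frac{\cosh2l}{\cosh\Lambda}\,.
\]
The function $f$ vanishes at both edges and obeys $4f-f''=4$, and its integral is $I=\Lambda-\tanh\Lambda$.
Integrating by parts over the annulus gives
\begin{gather*}
\int V\cdot(\hat z\times\nabla\Psi)=-\int\Psi\curl V=2\pi|C|^2I\,,\\
\int|\nabla\Psi|^2=\pi|C|^2\int(f'^2+4f^2)\,dl=4\pi|C|^2I\,.
\end{gather*}
The Cauchy-Schwarz inequality yields $\int|V|^2\ge\pi|C|^2I$, or
\begin{equation}
L_{\rm annulus}\ge\frac{B^2}{4}|C|^2\left(\Lambda-\tanh\Lambda\right).
\label{eq:bound}
\end{equation}
No condition imposed on the axis can remove more than one $e$-fold of the halo luminosity.

\subsection{Finite magnetization}
\label{sec:sigma}

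In a real plasma, Alfv\'en waves lag behind GWs, and this makes the Alfv\'en luminosity finite.
We calculate the cutoff for a weak source in ideal magnetohydrodynamics.
Let the enthalpy density be $B^2/4\pi\sigma$, which defines the magnetization $\sigma$.
Apart from an isotropic pressure, the stress-energy tensor is
\[
\frac{B^2}{4\pi}\left[(1+\sigma^{-1})\,n^\mu n^\nu-e^\mu e^\nu\right],
\]
where $n^\mu$ is the four-velocity and $e^\mu$ is the unit vector along the field.
To first order about a uniform state, the transverse force balance involves the pressure gradient, the acceleration $\partial_t(\partial_t\xi_a+h_{ta})-\frac12\partial_ah_{tt}$, and the field-line curvature $\partial_z(\partial_z\xi_a+h_{za})-\frac12\partial_ah_{zz}$.
Taking the curl removes all gradients, and in the Lorenz gauge
\begin{multline}
\left[(1+\sigma^{-1})\partial_t^2-\partial_z^2\right]\curl\xi\\
=-\curl\left(\partial_b\hat h_{ab}+\sigma^{-1}\partial_th_{ta}\right).
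\label{eq:mhd}
\end{multline}

Take a source of frequency $\omega$, define $\kappa=\omega/\sqrt\sigma$, and let $\sigma\to\infty$ at fixed $\zeta=\kappa\rho$.
The last term of Eq.~\ref{eq:mhd} is then smaller than the preceding one by a factor $\sigma^{-1/2}$, and the source is effectively a point, with $\hat h_{ab}=C_{ab}(t-r)/r$.
The outgoing Green function is $ie^{ik|z-z'|}/2k$, where $k^2=\omega^2+\kappa^2$.
Using the modified Bessel function integral
\begin{equation}
\int_{-\infty}^{\infty}\frac{e^{i\omega r-ikz}}{r}\,dz=2K_0(\kappa\rho)\,,
\label{eq:K0}
\end{equation}
we obtain, as $z\to\infty$,
\[
\curl V=-\curl\left[C_{ab}\,\partial_bK_0(\zeta)\right]=-\kappa^2K_2(\zeta)\,C_{\rho\phi}\,,
\]
with $C_{ab}$ evaluated at $t-kz/\omega$.
The Alfv\'en wave is $V=\hat z\times\nabla\psi$, where $\nabla^2\psi=\curl V$. The bounded solution is
\begin{equation}
\psi=\left[2\zeta^{-2}-K_2(\zeta)\right]C_{\rho\phi}\,.
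\end{equation}
For small $\zeta$ this tends to $C_{\rho\phi}/2$, which reproduces the force-free halo.

We integrate $|\nabla\psi|^2$ by parts over $\zeta>\zeta_0$.
The boundary term vanishes as $\zeta_0\to0$, and the remainder is $\pi|C|^2$ times
\begin{multline*}
\int_{\zeta_0}^\infty\left(2\zeta^{-2}-K_2\right)K_2\,\zeta\,d\zeta\\
=\left[\frac{2K_1}{\zeta}-\frac{\zeta^2}{2}\left(K_1K_3-K_2^2\right)\right]_{\zeta=\zeta_0}.
\end{multline*}
Let $\lambda=\ln(\zeta_0/2)+\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant.
For small $\zeta_0$, the two terms are $2\zeta_0^{-2}+\lambda-\frac12$ and $2\zeta_0^{-2}+2\lambda-\frac12$, so their difference is $-\lambda$.
The whole Alfv\'en luminosity outside $\rho_0$ is therefore
\begin{equation}
L_{\rm halo}=\frac{B^2}{4}|C|^2\,\ln\frac{2e^{-\gamma_{\rm E}}\sqrt\sigma}{\omega\rho_0}\,.
\label{eq:sigma}
\end{equation}
The factor $2e^{-\gamma_{\rm E}}\approx1.123$ is the one found in Bohr's formula for stopping power \cite{Jackson}.

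Eq.~\ref{eq:K0} also explains why no divergence appeared in \cite{YZ}.
The instantaneous Newtonian potentials used there omit the factor $e^{i\omega r}$.
This replaces $\kappa$ by $\omega$, and cuts off the halo at $\rho\sim1/\omega$ even in a force-free plasma.

\subsection{State of the art}

\begin{table*}
\begin{center}
\begin{tabular}{l|l|l}
\hline\hline
Problem & Earlier results & This work\\
\hline
Linear response & Numerical integrals for a Newtonian source \cite{YZ} & Closed form for any source, Eq.~\ref{eq:exact}\\
\hline
Inspiral & Circuit model \cite{McW}; fit $\propto v^4$ \cite{YZ} & Coefficient of $v^4\ln\rho$, Eq.~\ref{eq:insp}\\
\hline
Relativistic boost & Fit $\propto\gamma v^2$ at fixed aperture \cite{Cayuso} & Halo to all orders in $v$, Eq.~\ref{eq:boost}\\
\hline
Merger and ringdown & Simulations \cite{PLL,Moesta,Alic}; ringdown scaling \cite{YZ} & Flux outside the core, Eq.~\ref{eq:main}\\
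\hline\hline
\end{tabular}
\end{center}
\caption{Results for the Poynting flux of moving black holes in a uniform force-free field.
\label{tab:summary}}
\end{table*}

Table~\ref{tab:summary} compares these results with earlier ones.
Through Eq.~\ref{eq:main}, any waveform model becomes a light curve for the halo, with no free parameters.
Consider a circular binary with reduced mass $\mu$ and relative speed $v$, whose orbital axis makes an angle $\iota$ with the field.
The quadrupole amplitudes of $rh_+$ and $rh_\times$ are $2\mu v^2(1+\cos^2\iota)$ and $4\mu v^2\cos\iota$.
For the two jets together, this gives
\begin{align}
\frac{dL_{\rm both}}{d\ln\rho}=B^2\mu^2v^4\big[&1+6\cos^2\iota+\cos^4\iota\nonumber\\
&+\sin^4\iota\,\cos4\Phi\big]\,,
\label{eq:insp}
\end{align}
where $\Phi$ is the orbital phase measured from the line of nodes.
Each $e$-fold is smaller than Eq.~\ref{eq:circuit} by a factor of order $v^2$, so in practice the core dominates the early inspiral.

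The suppression disappears at merger.
For equal nonspinning holes, the dominant GW mode peaks at $r|h_{22}|\approx0.39M$ \cite{Healy}.
Along the orbital axis, this mode gives $|C|=\sqrt{5/4\pi}\,r|h_{22}|\approx0.25M$.
For a field along that axis, the peak is therefore
\begin{align}
\frac{dL_{\rm both}}{d\ln\rho}&\approx0.03\,B^2M^2\nonumber\\
&\approx2\times10^{43}\,{\rm erg/s}\,\Big(\frac{B}{10^4\,{\rm G}}\Big)^2\Big(\frac{M}{10^8\,\Msun}\Big)^2.
\label{eq:peak}
\end{align}
For the same parameters, the jet luminosity reported in \cite{PLL} near merger is $(2$--$4)\times10^{43}$ erg/s.
One $e$-fold of the halo is thus comparable to the whole simulated jet, and it peaks when the strain does.
This suggests that the halo contributes to the burst that Eq.~\ref{eq:circuit} omits.
It is not a quantitative test, because at a radius such as $r=20M$ the Fresnel radius is only about $10M$, and the halo is not well separated from the core.

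\section{Theoretical Interpretation}
\label{sec:theory}

A plane GW resonates with force-free Alfv\'en waves only when it travels along the field, and in that direction the coupling vanishes \cite{MK}.
A spherical wave behaves differently.
In null coordinates, the curl of Eq.~\ref{eq:lin} can be written
\begin{equation}
\partial_Z\curl\left(\partial_U\xi_a+h_{Ua}\right)=\mathcal{R}_{tzxy}\,,
\label{eq:twist}
\end{equation}
where $\mathcal{R}_{tzxy}=\frac12\curl(\partial_Zh_{Ua}-\partial_Uh_{Za})$ is the component of the Riemann tensor that measures differential frame dragging along the field \cite{Owen}.
The outgoing field-aligned current is thus proportional to the integral of this curvature along a null ray on the field line.

For the metric of Eq.~\ref{eq:limit}, $\mathcal{R}_{tzxy}=-\rho^2\ddot C_{\rho\phi}/2Z^3$.
The coupling is weak, but the two waves stay in phase over a distance of order $\omega\rho^2$.
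Changing the integration variable from $Z$ to $w$, for an initially undisturbed field, gives
\begin{equation}
\curl V=-\frac{2}{\rho^2}\int_w^\infty w'\,\ddot C_{\rho\phi}(U-w')\,dw'\,.
\end{equation}
Integration by parts returns Eq.~\ref{eq:curl}.
The field line in effect integrates the curvature twice in time, which is why the halo depends on the strain and not on its derivatives.
A related integral along null rays governs the deflection of light by a GW source \cite{DEF}.

One consequence is that the halo responds to GW memory \cite{BT,Christodoulou}.
If the merger leaves a permanent strain $C_\infty$ along the field, then Eq.~\ref{eq:main} tends to $B^2|C_\infty|^2/4$ after the ringdown, although the GW flux has ceased.
Our limit is taken at fixed $u$, so this statement concerns radii large compared with the time elapsed since the merger.

\section{Conclusions}
\label{sec:conc}

We have found that the Poynting flux around a BHB jet is determined by the gravitational waveform along the magnetic field, through Eq.~\ref{eq:main}.
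For weak sources, this follows from an exact solution of the linearized equations.
For merging black holes, it is the leading term of an asymptotic expansion under assumptions (i)--(iii); we have not proved that the nonlinear solution exists globally.
The Alfv\'en luminosity grows logarithmically with the aperture, until it is limited by the Fresnel radius, by plasma inertia, or by the extent of the uniform field.

The luminosity of the core still requires a strong-field calculation.
Everything else in Eq.~\ref{eq:cap} is fixed by the strain, which force-free merger simulations already compute.
Comparing the flux through polar caps of different sizes, at a large extraction radius, would test the result directly, and would separate the core from the emission driven by the GWs.

\end{document}
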